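\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\So}{S_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title[Diffusion equations with measurable variable order]{Unique continuation and single measurement inverse problems for time-fractional diffusion equations with measurable variable order}
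\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time-fractional diffusion equations whose order is an arbitrary measurable function of the space variable, with supremum less than twice its infimum. We prove unique continuation, with logarithmic stability, from any open subset of the domain or of its boundary. This solves the inverse source problem and gives approximate controllability. Under the same condition in dimension two, and a stronger one in higher dimensions, we also prove a Borg--Levinson theorem. We deduce that a single boundary measurement determines the order, the density and the potential within a residual set of bounded measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $C^2$, with outward unit normal $\nu$. We are given a real symmetric, uniformly positive definite matrix $a\in W^{1,\infty}(\Omega;\R^{d\times d})$ and a nonnegative potential $q\in L^\kappa(\Omega)$, $\kappa>d$. We put $\cA_qv:=-\dv(a\nabla v)+qv$. The order $\alpha$ and the density $\rho$ are measurable functions such that
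\begin{equation}\label{bounds}
0<\alpha_0\le\alpha(x)\le\alpha_M<1,\qquad 0<\rho_0\le\rho(x)\le\rho_M,\qquad x\in\Omega.
\end{equation}
Our subject is the variable order (VO) problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
(\rho(x)\pd_t^{\alpha(x)}+\cA_q)u&=&f&\text{in }(0,+\infty)\times\Omega,\\
u&=&0&\text{on }(0,+\infty)\times\pd\Omega,\\
u(0,\cdot)&=&u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
with the Caputo derivative
$$
\pd_t^{\alpha(x)}u(t,x):=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-r)^{-\alpha(x)}\pd_ru(r,x)\,dr .
$$

Kian, Soccorsi and Yamamoto \cite{KSY} constructed the weak solution of \eqref{ibvp}. They also showed that infinitely many boundary experiments determine $(\alpha,\rho,q)$. We ask what can be learnt from one experiment. First, when the medium is known, does a local observation of $u$ determine $u$ everywhere? Second, when the medium is unknown, does the response to one boundary input determine it?

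\subsection{Physical motivations}
Equation \eqref{ibvp} describes random walks whose waiting times have a heavy tail that varies from place to place \cite{CGS}. In a porous or composite material the exponent $\alpha$ follows the microstructure, so it need not be continuous or have regular interfaces. The first question arises when a pollutant in such a material has to be located from a small sensor. The second arises when the material itself has to be identified and the experiment cannot be repeated.

\subsection{A short review of the mathematical literature}
For a constant order, unique continuation for solutions of \eqref{ibvp} was proved in \cite{SY,JLLY}. It is the basic tool for inverse source problems and for approximate controllability \cite{FY}. Logarithmic stability was obtained in \cite{KST}, by quantifying unique continuation for the resolvent. Coefficients were recovered in \cite{KLLY} from one input, which encodes infinitely many boundary profiles in its time dependence. These arguments use the fact that the Laplace transform turns the equation into a resolvent equation with spectral parameter $-p^\alpha$.

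This reduction is lost when $\alpha$ depends on $x$. The closest result on the first question is due to Kian, Liu and Yamamoto \cite[Theorem 2.3]{KLY}. They determine a source from an observation in an open set $\omega$, which may start after $t=0$, assuming that
\begin{equation}\label{ratio}
\alpha_M<2\alpha_0 .
\end{equation}
In addition, their order is constant on each of finitely many Lipschitz subdomains. Their source vanishes in $\omega$, and in a connected neighbourhood of all the interfaces which meets $\omega$. We know of no result for a general order, even a smooth one, and of no stability estimate.

For the second question, the enclosure method was developed in \cite{IK}. Hong, Jin and Kian proved uniqueness of $\alpha$ under monotonicity assumptions \cite{HJK1,HJK2}, and for piecewise constant perturbations carried by balls or by certain polytopes \cite{HJK3}. In these results $\rho$ and $q$ are known, and \eqref{ratio} is a standing hypothesis of \cite{HJK2,HJK3}. The recovery of $q$ from a terminal observation in the whole of $\Omega$ is treated in \cite{LSZ}.

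\subsection{Main results}
Let $A_q$ be the Dirichlet realization of $\cA_q$ in $L^2(\Omega)$. Its domain is $D(A_q)=H^2(\Omega)\cap H_0^1(\Omega)$. The observation operator $\cO:D(A_q)\to Y$ is one of the following:
\begin{enumerate}[(i)]
\item $\cO v=v_{|\omega}$ and $Y=L^2(\omega)$, with $\omega\subset\Omega$ nonempty and open;
\item $\cO v=\pd_\nu v_{|\So}$ and $Y=L^2(\So)$, with $\So\subset\pd\Omega$ nonempty and open.
\end{enumerate}
Throughout, $T\in(0,+\infty)$, and $\{t_n\}$ is a set of positive times with an accumulation point in $(0,+\infty)$. Our main theorem requires no regularity or structure of the order.

\begin{thm}\label{t1}
Assume \eqref{bounds} and \eqref{ratio}. There exist $C,\theta>0$, depending on $\alpha$ and $\rho$ only through the bounds in \eqref{bounds}, with the following property. Let $u$ solve \eqref{ibvp} with $f=0$ and $u_0\in H_0^1(\Omega)$. Let $\xi\in Y$ and $M>0$ satisfy $\|u_0\|_{H^1(\Omega)}+\|\xi\|_Y\le M$. Then
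\begin{equation}\label{stab}
\|u_0\|_{L^2(\Omega)}\le CM\left[\log\left(2+\frac{M}{\|\cO u-\xi\|_{L^2(0,T;Y)}}\right)\right]^{-\theta},
\end{equation}
where the right-hand side is zero if $\cO u=\xi$ on $(0,T)$. In particular, if $\cO u(t_n)=0$ for all $n$, then $u$ vanishes identically.
\end{thm}

The choice $\xi=0$ gives stability for the initial state. The freedom in $\xi$ is used for the next statement.

\begin{cor}\label{c1}
Assume \eqref{bounds} and \eqref{ratio}, and let $u_0=0$.
\begin{enumerate}[(a)]
\item Let $f=\mu(t)F(x)$, with $\mu\in L^2(0,T)\setminus\{0\}$ and $F\in L^2(\Omega)$. If $\cO u=0$ in $(0,T)$, then $F=0$.
\item If moreover $\mu\in W^{1,1}(0,T)$ and $\mu(0)\ne0$, then for all $F\in H_0^1(\Omega)$ with $\|F\|_{H^1(\Omega)}\le M$ we have
$$
\|F\|_{L^2(\Omega)}\le C_\mu M\left[\log\left(2+M\|\cO u\|^{-1}_{L^2(0,T;Y)}\right)\right]^{-\theta/3}.
$$
\item The states $u(T)$ produced by $f\in C_0^\infty((0,T)\times\omega)$ are dense in $L^2(\Omega)$.
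\end{enumerate}
\end{cor}

\begin{rmk}
The logarithm in \eqref{stab} cannot be avoided. Take $\alpha$ constant, $\rho=1$, $\cA_q=-\Delta$ in the unit disc, and $\omega=\{|x|<1/2\}$. The first normalized eigenfunction of angular frequency $n$ has norm $O(n)$ in $H^1(\Omega)$ and $O(e^{-cn})$ in $L^2(\omega)$. Using it as $u_0$ shows that \eqref{stab} fails for every $\theta>1$.
\end{rmk}

For the second question we suppose that $\pd\Omega$ is smooth, that $a$ is the identity matrix, and that
\begin{equation}\label{ratio2}
\alpha_0<\alpha_M<\left(1+\frac2d\right)\alpha_0,\qquad \rho_0<\rho_M .
\end{equation}
For $d=2$ the upper bound is again \eqref{ratio}. Let $\cE$ be the set of triples $(\alpha,\rho,q)\in L^\infty(\Omega)^3$ satisfying \eqref{bounds} and $q\ge0$. It is a complete metric space.

For $s\in\C$ we put $V_s(x):=\rho(x)e^{s\alpha(x)}$, and we call $s$ a \emph{resonance} if $\ker(A_q+V_s)\ne\{0\}$. If $s$ is not a resonance and $g\in H^{3/2}(\pd\Omega)$, we set $\Lambda(s)g:=\pd_\nu v$, where
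\begin{equation}\label{bvp}
(\cA_q+V_s)v=0\ \text{ in }\Omega,\qquad v=g\ \text{ on }\pd\Omega .
\end{equation}
The map $\Lambda$ is meromorphic in $\C$. Its poles and principal parts in the strip
$$
\fS:=\{s\in\C;\ \pi/\alpha_M\le\im s\le\pi/\alpha_0\}
$$
are the VO counterpart of boundary spectral data. They determine the medium, even if finitely many of them are missing.

\begin{thm}\label{t2}
Assume \eqref{ratio2}, and let $\Lambda_j$ be associated with $(\alpha_j,\rho_j,q_j)\in\cE$, $j=1,2$. If $\Lambda_1-\Lambda_2$ has at most finitely many poles in $\fS$, then $(\alpha_1,\rho_1,q_1)=(\alpha_2,\rho_2,q_2)$.
\end{thm}

Now fix an integer $k\ge2$ and any $g\in H^{3/2}(\pd\Omega)\setminus\{0\}$, for instance $g=1$. Consider the single experiment
\begin{equation}\label{exp}
(\rho\,\pd_t^{\alpha}+\cA_q)u=0,\qquad u_{|(0,+\infty)\times\pd\Omega}=t^kg,\qquad u(0,\cdot)=0 .
\end{equation}
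We say that a resonance $s$ is \emph{hidden} if $\int_{\pd\Omega}g\,\pd_\nu\phi=0$ for some nonzero $\phi\in\ker(A_q+V_s)$. Let $\cE_g$ be the set of triples in $\cE$ with at most finitely many hidden resonances in $\fS$.

\begin{thm}\label{t3}
Assume \eqref{ratio2}.
\begin{enumerate}[(a)]
\item Let $u_j$ solve \eqref{exp} with $(\alpha_j,\rho_j,q_j)\in\cE_g$, $j=1,2$. If $\pd_\nu u_1(t_n)=\pd_\nu u_2(t_n)$ on $\pd\Omega$ for all $n$, then $(\alpha_1,\rho_1,q_1)=(\alpha_2,\rho_2,q_2)$.
\item The set $\cE_g$ contains a dense $G_\delta$ subset of $\cE$. It also contains a dense $G_\delta$ subset of every slice of $\cE$ obtained by fixing two of the three coefficients.
\end{enumerate}
\end{thm}

\subsection{Comments and outline}
We write the Laplace variable as $p=e^s$ and continue the equation beyond the cut $p<0$. Under \eqref{ratio}, the strip $\fS$ lies between two strips free of resonances, and $\im V_s$ has opposite signs in them. If $\cO u=0$, a Carleman estimate shows that the transformed solution extends holomorphically across $\fS$, with controlled growth. The imaginary part of its energy is then a bounded harmonic function. It vanishes on the real axis, it is nonpositive on a line above $\fS$, and it is positive on a line in between unless $u_0=0$. The maximum principle therefore gives $u_0=0$.

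The use of determinants and of the Phragm\'en--Lindel\"of principle for resolvents goes back to Carleman and Keldysh, see \cite{GK}. Theorem \ref{t2} is modelled on the self-adjoint results of \cite{NSU,Is}. The absence of hidden resonances is a form of Fattorini's condition \cite{Fa}. Reading spectral data off one experiment is classical for the one-dimensional heat equation \cite{Pi}, and Theorem \ref{t3}(b) is in the spirit of \cite{Uh}.

Three questions are left open. We do not know whether \eqref{ratio} and \eqref{ratio2} are necessary; the upper strip that we use disappears at $\alpha_M=2\alpha_0$. We do not treat initial states that are only in $L^2(\Omega)$. Finally, Theorem \ref{t3} needs both media to lie in $\cE_g$, which excludes, for example, constant coefficients in a ball.

Section \ref{s2} contains the estimates for the forward problem. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section \ref{s3}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s4}.

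\section{Analysis of the forward problem}\label{s2}

We write $s=\sigma+i\tau$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The sesquilinear form of $A_q$ is $\fa$, and $\fa(v,v)^{1/2}$ is an equivalent norm on $H_0^1(\Omega)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Elliptic operator: resolvent estimate beyond the cut}
By \eqref{ratio} we can fix $\gamma>\alpha_M$ with $\gamma(\alpha_0^{-1}-\alpha_M^{-1})<1$. Under \eqref{ratio2} we can, and do, take $\gamma>d\alpha_M/2$. We then choose $\tau_\pm$ such that
\begin{equation}\label{taus}
\pi<\tau_-<\frac{\pi}{\alpha_M},\qquad \frac{\pi}{\alpha_0}<\tau_+<\frac{2\pi}{\alpha_M},\qquad \gamma(\tau_+-\tau_-)<\pi .
\end{equation}
Since $\|V_s\|_\infty\le\rho_M\max(e^{\alpha_0\sigma},e^{\alpha_M\sigma})$ and $A_q\ge A_0$, there is $\sigma_0\ge1$, independent of $q$, such that
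\begin{equation}\label{small}
\|A_q^{-1}\|\,\|V_s\|_\infty\le1/4,\qquad\sigma\le1-\sigma_0 .
\end{equation}
We introduce the connected set
$$
\cG:=\{|\tau|\le\tau_-\}\cup\{|\tau|=\tau_+\}\cup\{\sigma\le-\sigma_0\},
$$
and we denote its open $\eta$-neighbourhood by $\cG_\eta$.

\begin{lem}\label{l1}
The operator $R(s):=(A_q+V_s)^{-1}:L^2(\Omega)\to D(A_q)$ is meromorphic in $\C$, and its poles are the resonances. There is no resonance with $|\tau|<\pi/\alpha_M$ or with $\pi/\alpha_0<|\tau|<2\pi/\alpha_M$. Moreover, for some $\eta\in(0,1)$ and all $s\in\cG_\eta$, $v\in H_0^1(\Omega)$,
\begin{equation}\label{coer}
\left|\fa(v,v)+\int_\Omega V_s|v|^2\right|\ge c\left(\fa(v,v)+\int_\Omega|V_s||v|^2\right).
\end{equation}
In particular, $R$ is holomorphic in $\cG_\eta$, and $\|R(s)\|_{L^2\to L^2}\le C$ there.
\end{lem}

\begin{proof}
If $0\le\tau<\pi/\alpha_M$, then $1$ and all the numbers $V_s(x)$ have an argument in $[0,\tau\alpha_M]$. If $\pi/\alpha_0<\tau<2\pi/\alpha_M$, they have an argument in $[\tau\alpha_0,2\pi]$. Both intervals have length less than $\pi$. Multiplying by $e^{-i\vartheta}$, where $\vartheta$ is the midpoint of the interval, and taking real parts, we obtain \eqref{coer}. The constant is independent of $\sigma$ and locally uniform in $\tau$. Negative $\tau$ are treated by conjugation. For $\sigma\le1-\sigma_0$, \eqref{coer} follows from \eqref{small}. Since $A_q^{-1}V_s$ is an entire family of compact operators, the remaining claims follow from the analytic Fredholm theorem.
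\end{proof}

For $u_0\in H_0^1(\Omega)$ and $s\in\cG_\eta$, we define
\begin{equation}\label{defs}
w(s):=R(s)V_su_0,\qquad y(s):=u_0-w(s),\qquad h(s):=(V_sy(s),u_0).
\end{equation}
These functions are holomorphic, and $A_qw=V_sy$.

\begin{lem}\label{l2}
Let $\|u_0\|_{H^1(\Omega)}\le1$. Then
\begin{equation}\label{wbound}
|h(s)|\le C,\qquad\|A_qw(s)\|\le C(1+e^{\alpha_M\sigma/2}),\qquad s\in\cG_\eta .
\end{equation}
Furthermore, for all $\sigma\in\R$,
\begin{equation}\label{signs}
\im h(\sigma)=0,\qquad\im h(\sigma+i\tau_+)\le0,\qquad\im h(i\tau_-)\ge c\|u_0\|^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\fa(w,y)=\int V_s|y|^2$, and hence $\fa(y,y)+\int V_s|y|^2=\fa(u_0,y)$. By \eqref{coer}, both $\fa(y,y)$ and $\int|V_s||y|^2$ are bounded. Thus $\|A_qw\|\le C\|V_s\|_\infty^{1/2}$. Next,
$$
h=\fa(w,u_0)=\fa(w,w)+\int_\Omega V_s|y|^2 .
$$
So $h$ is bounded, and
$$
\im h(s)=\int_\Omega\rho\,e^{\sigma\alpha}\sin(\tau\alpha)\,|y(s)|^2\,dx .
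$$
By \eqref{taus} we have $\sin(\tau_+\alpha)<0$ and $\sin(\tau_-\alpha)\ge c$. Finally, the identity $u_0=y+A_q^{-1}V_sy$ gives $\|u_0\|\le C\|y(i\tau_-)\|$.
\end{proof}

\subsection{Weak solution}
Following \cite{KSY}, the weak solution of \eqref{ibvp} is defined by its Laplace transform, which equals $R(\log p)(\hat f(p)+\rho p^{\alpha-1}u_0)$ for $p>0$. Sources given on $(0,T)$ are extended by zero. When $f=0$, \cite[Theorem 1.1]{KSY} gives
$$
u(t)=S_0(t)u_0:=\frac1{2i\pi}\int_{\mathcal C_r}e^{tp}\,w(\log p)\,\frac{dp}p .
$$
Here $r>0$ is arbitrary, and $\mathcal C_r$ consists of the arc $\{|p|=r,\ |\arg p|\le3\pi/4\}$ and the rays $\{|p|\ge r,\ \arg p=\pm3\pi/4\}$, oriented upwards.

Let $u_0\in H_0^1(\Omega)$. By \eqref{wbound}, the integral converges in $D(A_q)$, locally uniformly for $|\arg t|<\pi/4$. Hence $u:(0,+\infty)\to D(A_q)$ is analytic. Taking $r=1/t$, we get
\begin{equation}\label{ubound}
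\|A_qu(t)\|\le C(1+t^{-\alpha_M/2})\|u_0\|_{H^1(\Omega)} .
\end{equation}
In particular $\cO u\in L^2(0,T;Y)$. The theorems of Fubini and Cauchy give, in $D(A_q)$,
\begin{equation}\label{lap}
w(\log p)=p\int_0^{+\infty}e^{-pt}u(t)\,dt,\qquad\re p>0 .
\end{equation}

Since $R(s)V_sA_q^{-1}=A_q^{-1}-R(s)$, the operator
$$
Z(t):=(I-S_0(t))A_q^{-1}=\frac1{2i\pi}\int_{\mathcal C_r}e^{tp}R(\log p)\,\frac{dp}p
$$
has Laplace transform $p^{-1}R(\log p)$. It is self-adjoint, because $R(s)^*=R(\bar s)$. For $u_0=0$ and $f\in L^2((0,T)\times\Omega)$, the weak solution is therefore
\begin{equation}\label{duh}
u=\pd_t(Z*f),\qquad (Z*f)(t):=\int_0^tZ(t-r)f(r)\,dr .
\end{equation}
By \eqref{ubound}, $Z*f$ belongs to $C([0,T];D(A_q))$ and vanishes at $t=0$. This defines $\cO u$ as a $Y$-valued distribution.

\subsection{An elliptic Carleman estimate}
The next inequality is classical, see \cite{FI}. We recall the proof, to make clear that Lipschitz coefficients are sufficient.

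\begin{lem}\label{l3}
There exist a positive function $\varphi\in C^2(\overline\Omega)$ and $C_0>0$ such that, for all large $\lambda$ and all $v\in D(A_q)$,
$$
\lambda^{3/2}\|e^{\lambda\varphi}v\|\le C_0\left(\|e^{\lambda\varphi}A_qv\|^2+e^{2C_0\lambda}\|\cO v\|_Y^2\right)^{1/2}.
$$
\end{lem}

\begin{proof}
In case (i), take a ball $\omega_0\Subset\omega$. By \cite[Lemma 1.1]{FI} there is $\psi\in C^2(\overline\Omega)$, positive in $\Omega$ and zero on $\pd\Omega$, with no critical point in $\overline\Omega\setminus\omega_0$. Then $a\nabla\psi\cdot\nu\le0$ on $\pd\Omega$. In case (ii), we apply the same result after enlarging $\Omega$ across $\So$, with $\omega_0$ outside $\overline\Omega$. Then $\psi$ has no critical point in $\overline\Omega$, and $a\nabla\psi\cdot\nu\le0$ on $\pd\Omega\setminus\So$.

We may assume that $v$ is real. For $\beta\ge1$, put
$$
\varphi=e^{\beta\psi},\quad z=e^{\lambda\varphi}v,\quad X=a\nabla\varphi,\quad n=a\nabla\psi\cdot\nabla\psi,\quad b=\beta^2\varphi n .
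$$
The functions $P_1:=-\cA_0z+\lambda^2\varphi bz$ and $P_2:=-2\lambda(X\cdot\nabla z+bz)$ satisfy
$$
P_1+P_2=-e^{\lambda\varphi}\cA_0v+\lambda(\dv X-2b)z .
$$
Write $|\nabla z|_a^2=a\nabla z\cdot\nabla z$. Since $z=0$ on $\pd\Omega$, integration by parts gives
\begin{align*}
2(\cA_0z,X\cdot\nabla z)&=\int_\Omega\Big(2\beta^2\varphi(a\nabla\psi\cdot\nabla z)^2-b|\nabla z|_a^2+O(\beta\varphi)|\nabla z|^2\Big)\\
&\quad-\int_{\pd\Omega}(X\cdot\nu)|\nabla z|_a^2,\\
2(\cA_0z,bz)&=2\int_\Omega\Big(b|\nabla z|_a^2+z\,a\nabla b\cdot\nabla z\Big),\\
(\lambda^2\varphi bz,P_2)&=\lambda^3\int_\Omega\varphi^3\big(\beta^4n^2+O(\beta^3)\big)z^2 .
\end{align*}
We have $n\ge c$ outside $\omega_0$, and $2(P_1,P_2)\le\|P_1+P_2\|^2$. Fixing $\beta$ large, and then taking $\lambda$ large, we obtain
$$
\lambda\|\nabla z\|^2+\lambda^3\|z\|^2\le C\|e^{\lambda\varphi}\cA_0v\|^2+C\mathcal I .
$$
Here $\mathcal I=\int_{\omega_0}(\lambda|\nabla z|^2+\lambda^3z^2)$ in case (i), and $\mathcal I=\lambda\int_{\So}e^{2\lambda\varphi}|\pd_\nu v|^2$ in case (ii).

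In case (i), we test $\cA_0v$ against $\lambda\chi^2e^{2\lambda\varphi}v$, where $\chi\in C_0^\infty(\omega)$ equals $1$ on $\omega_0$. This gives $\mathcal I\le C\|e^{\lambda\varphi}\cA_0v\|^2+C\lambda^3\|z\|^2_{L^2(\omega)}$. Finally, $\|qz\|\le C\|\nabla z\|$ by the Sobolev inequality, so $\cA_0$ may be replaced by $A_q$ when $\lambda$ is large.
\end{proof}

\section{Analysis of the unique continuation problem}\label{s3}

\subsection{Crossing the strip of resonances}
We shall use the maximum principle in the following form. Let $v$ be subharmonic near the rectangle $\{|\sigma|\le L,\ \tau_1\le\tau\le\tau_2\}$, and let $0<\beta<\pi/(\tau_2-\tau_1)$. Suppose that $v\le m$ on the horizontal sides and $v\le m+m'$ on the vertical sides, where $m'\ge0$. Then, in the rectangle,
\begin{equation}\label{rect}
v(s)\le m+Cm'e^{-\beta(L-|\sigma|)},
\end{equation}
with $C$ independent of $L$. Indeed, it suffices to compare $v-m$ with a multiple of the positive harmonic function $\cosh(\beta\sigma)\cos\big(\beta(\tau-\frac{\tau_1+\tau_2}2)\big)$.

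For large $\lambda$ we put
$$
L:=\alpha_M^{-1}\log\lambda,\qquad\cK_\lambda:=\{|\sigma|\le L,\ \tau\in[0,\tau_-]\cup\{\tau_+\}\}\subset\cG .
$$

\begin{prop}\label{p1}
Let $\|u_0\|_{H^1(\Omega)}+\|\xi\|_Y\le1$, and put $\theta_0:=(1-\alpha_M/\gamma)/2$. Then, for all large $\lambda$,
$$
\|u_0\|^2\le C\lambda^{-\theta_0}+e^{C\lambda}\delta,\qquad\text{where }\ \delta:=\sup_{s\in\cK_\lambda}\|\cO w(s)-\xi\|_Y .
$$
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} We replace $h$ by a function without poles. Equip $L^2(\Omega)\times Y$ with the Hilbert norm
$$
\|(F,\xi')\|_\lambda:=\left(\|e^{\lambda\varphi}F\|^2+e^{2C_0\lambda}\|\xi'\|_Y^2\right)^{1/2}.
$$
The map $v\mapsto(A_qv,\cO v)$ is injective on $D(A_q)$. Its range is closed, being the graph of $\cO A_q^{-1}$. Let $Q$ be the orthogonal projection onto this range, followed by the inverse map. By Lemma \ref{l3},
$$
Q(A_qv,\cO v)=v,\qquad\|e^{\lambda\varphi}Q(F,\xi')\|\le C_0\lambda^{-3/2}\|(F,\xi')\|_\lambda .
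$$

For $\sigma<L+1$ we have $\|V_s\|_\infty\le C\lambda$. Hence, for large $\lambda$, the operator $K_s:v\mapsto Q(V_sv,0)$ has norm at most $1/2$ in $L^2(\Omega;e^{2\lambda\varphi}dx)$. The functions
$$
\tilde w(s):=(I+K_s)^{-1}Q(V_su_0,\xi),\qquad\tilde h(s):=\big(V_s(u_0-\tilde w(s)),u_0\big)
$$
are thus holomorphic in the half-plane $\sigma<L+1$.

On $\cK_\lambda$ we have $w=Q(A_qw,\cO w)=Q(V_su_0,\cO w)-K_sw$, so that
$$
w-\tilde w=(I+K_s)^{-1}Q(0,\cO w-\xi).
$$
Consequently there is $C_1>0$ such that
\begin{equation}\label{th}
|\tilde h|\le e^{C_1\lambda}\ \text{ for }\sigma\le L,\qquad|\tilde h-h|\le\delta':=e^{C_1\lambda}\delta\ \text{ on }\cK_\lambda .
\end{equation}
If $\delta'>1$ the claim is trivial, so we assume that $\delta'\le1$.

\smallskip\noindent{\bf Step 2.} We bound $\tilde h$ independently of $\lambda$. By \eqref{wbound} and \eqref{th}, $|\tilde h|\le C$ on $\cK_\lambda$. In view of \eqref{taus}, we may apply \eqref{rect} to $\log|\tilde h|$ between $\tau_-$ and $\tau_+$, with $\beta=\gamma$. This gives
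$$
\log|\tilde h(s)|\le C+C\lambda e^{-\gamma(L-|\sigma|)} .
$$
For $L':=2\theta_0L$ we have $\lambda e^{-\gamma(L-L')}=\lambda e^{-\alpha_ML}=1$. Hence $|\tilde h|\le C$ in the whole rectangle $\{|\sigma|\le L',\ 0\le\tau\le\tau_+\}$.

\smallskip\noindent{\bf Step 3.} By \eqref{signs} and \eqref{th}, the harmonic function $\im\tilde h$ is at most $\delta'$ on both horizontal sides of this rectangle. Since $\tau_+<2\pi/\alpha_M$, we may apply \eqref{rect} with $\beta=\alpha_M/2$. We obtain
$$
\im\tilde h(i\tau_-)\le\delta'+Ce^{-\alpha_ML'/2}=\delta'+C\lambda^{-\theta_0}.
$$
On the other hand, \eqref{signs} and \eqref{th} give $\im\tilde h(i\tau_-)\ge c\|u_0\|^2-\delta'$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
By homogeneity we take $M=1$. It is enough to show that, for all large $P$,
\begin{equation}\label{goal}
\|\cO u-\xi\|_{L^2(0,T;Y)}\le e^{-P}\quad\Longrightarrow\quad\|u_0\|\le CP^{-\theta}.
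\end{equation}
The function $\Phi(s):=\cO w(s)-\xi$ is holomorphic in $\cG_\eta$, and $\|\Phi(s)\|_Y\le C(1+e^{\sigma/2})$ by \eqref{wbound}. For large $P$, the subharmonic function $v:=\log(\|\Phi\|_Y/P)$ is therefore nonpositive in $\cG_\eta\cap\{\sigma<\log P+1\}$.

\smallskip\noindent{\bf Step 1.} Let $s=\log P+i\tau$ with $|\tau|\le\pi/3$, so that $\re e^s\ge P/2$. We split the integral in \eqref{lap} at $t=T$ and use \eqref{ubound}. This gives
$$
\|\Phi(s)\|_Y\le P\sqrt T\,e^{-P}+Ce^{-PT/2}.
$$
Thus $v\le-cP$ on this segment.

The map $\zeta=e^{(s-\log P)/2}$ sends the half-strip $\{\sigma<\log P,\ |\tau|<\pi\}\subset\cG$ onto the right half of the unit disc. It sends the segment onto the arc $|\arg\zeta|\le\pi/6$. By Hopf's lemma, the harmonic measure of this arc is at least $c\re\zeta$ for $|\zeta|\le1/2$. Since $\re\zeta\ge cP^{-1/2}$ when $|s|\le1$, the two-constants theorem yields
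\begin{equation}\label{disc}
v(s)\le-c\sqrt P,\qquad|s|\le1 .
\end{equation}

\smallskip\noindent{\bf Step 2.} We carry this bound to $\cK_\lambda$, going round the resonances on their left. Suppose that $L\le\log P$. Every point of $\cK_\lambda$ is joined to $0$ by a path in $\cG\cap\{\sigma\le L\}$ of length at most $CL$. For the points with $\tau=\tau_+$, the path goes through $-\sigma_0$ and $-\sigma_0+i\tau_+$.

Let $s$ be on such a path, and suppose that $v\le-m<0$ in the disc $B(s,\eta/4)$. Since $v\le0$ in $B(s,\eta)$, the three circles theorem gives $v\le-m/2$ in $B(s,\eta/2)$. Starting from \eqref{disc} and moving by steps of length $\eta/4$, we find that
$$
v\le-c\sqrt P\,2^{-CL}\le-c\sqrt P\,\lambda^{-N}\quad\text{on }\cK_\lambda,
$$
for some constant $N\ge1/\alpha_M$.

We now choose $\lambda:=P^{1/(2N+4)}$. Then $L\le\log P$ and $\delta\le\lambda^{2N+4}e^{-c\lambda^2}$. Proposition \ref{p1} gives $\|u_0\|^2\le C\lambda^{-\theta_0}$, which is \eqref{goal} with $\theta=\theta_0/(4N+8)$. This proves \eqref{stab}.

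Finally, if $\cO u(t_n)=0$ for all $n$, then $\cO u=0$ by analyticity. So $u_0=0$ by \eqref{stab}.
\qed

\subsection{Proof of Corollary \ref{c1}}
For $F\in L^2(\Omega)$ we put $z(t):=\cO Z(t)F$. Theorem \ref{t1}, applied to the initial state $A_q^{-1}F$, shows that $F=0$ as soon as $z$ is constant on some interval $(0,T')$.

(a) By \eqref{duh}, $\mu*z=0$ on $[0,T]$. The Titchmarsh convolution theorem gives $z=0$ on $(0,T-\inf\supp\mu)$. Hence $F=0$.

(b) Here $\cO u=\mu(0)z+\mu'*z$. Solving this Volterra equation, we get $\|z\|_{L^2(0,T;Y)}\le C\|\cO u\|_{L^2(0,T;Y)}$. We estimate $\|A_q^{-1}F\|$ by \eqref{stab} with $\xi=\cO A_q^{-1}F$. The claim then follows from the interpolation inequality $\|F\|\le\|A_q^{-1}F\|^{1/3}\|A_q^{1/2}F\|^{2/3}$.

(c) Let $F$ be orthogonal to all the states $u(T)$. By \eqref{duh} and the self-adjointness of $Z(t)$,
$$
\int_0^T\big(\pd_tf(t),Z(T-t)F\big)\,dt=0,\qquad f\in C_0^\infty((0,T)\times\omega).
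$$
Thus $(Z(t)F)_{|\omega}$ is constant on $(0,T)$, and $F=0$.
\qed

\section{Analysis of the inverse coefficient problem}\label{s4}

In this section $\cA_q=-\Delta+q$, the boundary is smooth and \eqref{ratio2} holds. We use the bilinear pairing $\langle g_1,g_2\rangle:=\int_{\pd\Omega}g_1g_2$, for which $\Lambda(s)$ is symmetric by Green's formula. Let $Hg\in H^2(\Omega)$ be the solution of $\cA_qHg=0$ with trace $g$. Then
\begin{equation}\label{dn}
\Lambda(s)g=\pd_\nu\big(Hg-R(s)V_sHg\big).
\end{equation}
Since $A_qR(s)=I-V_sR(s)$, it follows that
\begin{equation}\label{dnb}
\|\Lambda(s)\|_{H^{3/2}\to L^2}\le C(1+e^{2\sigma})\big(1+\|R(s)\|\big).
\end{equation}
Here and below, unmarked operator norms are taken in $L^2(\Omega)$.

\subsection{Growth of the resolvent}

\begin{lem}\label{l4}
For every $L\ge1$ there is a holomorphic function $J$ in $\{\sigma<L\}$ such that
$$
|J(s)|\le e^{E},\qquad\|J(s)R(s)\|\le e^{E},\qquad|J(-\sigma_0)|\ge e^{-E},
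$$
where $E=CLe^{d\alpha_ML/2}$ and $C$ is independent of $L$.
\end{lem}

\begin{proof}
In this half-plane, $\|V_s\|_\infty\le m:=\rho_Me^{\alpha_ML}$. Let $\Pi$ be the spectral projection of $A_q$ on $[0,2m]$. By Weyl's law, its rank $N$ is at most $Cm^{d/2}$. The operator $U_s:=I+A_q^{-1}(I-\Pi)V_s$ is invertible, with $\|U_s^{-1}\|\le2$, and
$$
R(s)=(I+B_s)^{-1}U_s^{-1}A_q^{-1},\qquad B_s:=U_s^{-1}A_q^{-1}\Pi V_s .
$$
The operator $B_s$ has rank at most $N$ and norm at most $Cm$. We put $J(s):=\det(I+B_s)$. Its zeros are exactly the resonances in the half-plane.

The sum of the ranges of $B_s$ and $B_s^*$ has dimension at most $2N$. It reduces $I+B_s$, which is the identity on its orthogonal complement. Writing $|J|$ as a product of singular values, we see that $|J|$ and $\|J\,(I+B_s)^{-1}\|$ are at most $(1+Cm)^{2N}$. Finally, $\|B_{-\sigma_0}\|\le1/2$ by \eqref{small}, so that $|J(-\sigma_0)|\ge2^{-N}$.
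\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $g_1,g_2\in C^\infty(\pd\Omega)$ be real, with disjoint supports, and put
$$
\Psi(s):=\langle(\Lambda_1(s)-\Lambda_2(s))g_1,g_2\rangle .
$$
Then $\Psi(\bar s)=\overline{\Psi(s)}$. By Lemma \ref{l1} and the hypothesis, $\Psi$ has finitely many poles in $\{|\tau|<\tau_++\eta\}$. We list them with multiplicity as $s_1,\dots,s_n$. The function
$$
G(s):=e^{-2s}\,\Psi(s)\prod_{l=1}^n\frac{s-s_l}{s-i(\tau_++2)}
$$
is holomorphic in that strip. The first two steps show that $G=0$.

\smallskip\noindent{\bf Step 1.} We prove that $G$ is bounded in $\mathcal H:=\{\sigma\ge0,\ |\tau|\le\tau_+\}$. By \eqref{dnb} and Lemma \ref{l1}, it is bounded in $\mathcal H\cap\cG$.

Given $s\in\mathcal H$, we apply Lemma \ref{l4} to both triples, with $L=\sigma+\tau_++2$. The function $v:=2E-\log|J_1J_2|$ is nonnegative and superharmonic, and $v(-\sigma_0)\le4E$. Its integral over the disc $B(-\sigma_0,\sigma_0+L-1)$ is therefore at most $CL^2E$. This disc contains $B(s,\eta)$, where $\log|G|\le CE+v$ by \eqref{dnb}. Averaging the subharmonic function $\log|G|$ over $B(s,\eta)$, we get
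$$
\log|G(s)|\le CL^2E\le C(1+\sigma)^3e^{d\alpha_M\sigma/2}\le Ce^{\gamma\sigma}.
$$
The two half-strips $\{\sigma\ge0,\ \tau_-\le\pm\tau\le\tau_+\}$ have width less than $\pi/\gamma$, and $G$ is bounded on their boundaries. By the Phragm\'en--Lindel\"of principle, $G$ is bounded in $\mathcal H$.

\smallskip\noindent{\bf Step 2.} Let $s=\sigma\ge0$ be real, and put $\ell:=(\rho_0e^{\alpha_0\sigma})^{1/2}$. Choose real extensions $\tilde g_1,\tilde g_2\in C^\infty(\overline\Omega)$ of $g_1,g_2$ with disjoint supports, and let $b$ be the distance to $\supp\tilde g_1$.

For either triple, let $v$ solve \eqref{bvp} with datum $g_1$. Put $W:=q+V_\sigma\ge\ell^2$ and $z:=v-\tilde g_1\in H_0^1(\Omega)$. Testing the equation for $z$ against $e^{2\ell b}z$ gives
$$
\|\nabla(e^{\ell b}z)\|^2+\int_\Omega(W-\ell^2|\nabla b|^2)e^{2\ell b}z^2=\int_\Omega z\,(\Delta-W)\tilde g_1 .
$$
Hence $\|e^{\ell b}z\|_{H^1(\Omega)}\le Ce^\sigma$. On $\supp\tilde g_2$ we have $v=z$ and $b\ge c$. Therefore
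$$
|\langle\Lambda(\sigma)g_1,g_2\rangle|=\left|\int_\Omega(\nabla v\cdot\nabla\tilde g_2+Wv\tilde g_2)\right|\le C\exp(-ce^{\alpha_0\sigma/2}).
$$

We now regard $G$ as a function of $\zeta=e^{\pi s/(2\tau_+)}$. It is holomorphic and bounded for $\re\zeta\ge1$. On the real axis it is $O(\exp(-c\zeta^{\alpha_0\tau_+/\pi}))$, and $\alpha_0\tau_+/\pi>1$ by \eqref{taus}. For each $m>0$, the function $e^{m(\zeta-1)}G$ is thus bounded in both quadrants $\{\re\zeta\ge1,\ \pm\im\zeta\ge0\}$, by the Phragm\'en--Lindel\"of principle. Being bounded in the half-plane, it is majorized there by $\sup_{\re\zeta=1}|G|$. Letting $m\to+\infty$, we conclude that $G=0$, and so $\Psi=0$.

\smallskip\noindent{\bf Step 3.} Fix $\sigma\in\R$. Put $D:=\Lambda_1(\sigma)-\Lambda_2(\sigma)$ and $W_j:=q_j+\rho_je^{\sigma\alpha_j}$. For arbitrary smooth $g_1,g_2$, Green's formula gives
$$
\langle Dg_1,g_2\rangle=\int_\Omega(W_1-W_2)v_1v_2,
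$$
where $(-\Delta+W_j)v_j=0$ and $v_j=g_j$ on $\pd\Omega$. By duality, $\|v_j\|\le C\|g_j\|_{H^{-1/2}(\pd\Omega)}$. Hence $D$ extends to a compact operator in $L^2(\pd\Omega)$.

By Step 2 and approximation, $\langle Dg_1,g_2\rangle=0$ whenever $g_1,g_2\in L^2(\pd\Omega)$ are carried by disjoint compact sets. By inner regularity, the same holds for disjoint measurable sets. So $D$ commutes with multiplication by every characteristic function, and is itself a multiplication operator. As $D$ is compact and the surface measure has no atoms, $D=0$.

The full Dirichlet-to-Neumann map determines a bounded potential; see \cite{SU,NSU} for $d\ge3$ and \cite{Bu,BIY} for $d=2$. Thus $W_1=W_2$ for every $\sigma\in\R$. As in \cite{KSY}, the limit $\sigma\to-\infty$ gives $q_1=q_2$. The values $\sigma=0$ and $\sigma=1$ then give $\rho_1=\rho_2$ and $\alpha_1=\alpha_2$.
\qed

\subsection{Proof of Theorem \ref{t3}}
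We shall use twice the following consequence of Green's formula:
\begin{equation}\label{green}
\int_\Omega V_s\,\phi\,Hg=\langle\pd_\nu\phi,g\rangle,\qquad\phi\in\ker(A_q+V_s).
\end{equation}

\subsubsection{On the principal parts of the boundary operator}

\begin{lem}\label{l5}
Let $s_0$ be a resonance which is not hidden. Then $\langle\Lambda(s)g,g\rangle$ has a pole at $s_0$. Moreover, for all $g_1,g_2\in H^{3/2}(\pd\Omega)$, the function
\begin{equation}\label{schur}
\langle\Lambda(s)g_1,g_2\rangle-\frac{\langle\Lambda(s)g,g_1\rangle\,\langle\Lambda(s)g,g_2\rangle}{\langle\Lambda(s)g,g\rangle}
\end{equation}
is bounded near $s_0$.
\end{lem}

\begin{proof}
The functional $\phi\mapsto\langle\pd_\nu\phi,g\rangle$ is injective on $\ker(A_q+V_{s_0})$. So this kernel is spanned by one function $\phi$, with $\|\phi\|=1$.

Consider the operator $v\mapsto(A_q+V_s)v+(v,\phi)\bar\phi$, which is Fredholm of index zero. If it annihilates $v$ at $s=s_0$, then multiplying by $\phi$ and integrating gives $(v,\phi)=0$. Thus $v\in\C\phi$, and so $v=0$. The operator therefore has a holomorphic inverse $\tilde R(s)$ near $s_0$, which is symmetric for the bilinear pairing on $\Omega$.

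Put $\phi_s:=\tilde R(s)\bar\phi$ and $e(s):=1-(\phi_s,\phi)$. Then $\phi_{s_0}=\phi$ and $e(s_0)=0$. This zero is isolated, because $(A_q+V_s)\phi_s=e(s)\bar\phi$. For $s\ne s_0$ close to $s_0$, we have
$$
R(s)F=\tilde R(s)F+\frac{\phi_s}{e(s)}\int_\Omega F\phi_s .
$$
By \eqref{dn}, it follows that
$$
\langle\Lambda(s)g_1,g_2\rangle=-\frac1{e(s)}\left(\int_\Omega V_s\,\phi_s\,Hg_1\right)\langle\pd_\nu\phi_s,g_2\rangle+O(1).
$$
In view of \eqref{green}, this gives $|\langle\Lambda(s)g,g\rangle|\ge c/|e(s)|$ near $s_0$. Moreover, the terms in $e(s)^{-2}$ cancel in
$$
\langle\Lambda g_1,g_2\rangle\langle\Lambda g,g\rangle-\langle\Lambda g_1,g\rangle\langle\Lambda g,g_2\rangle,
$$
which is therefore $O(1/|e(s)|)$. Since $\Lambda(s)$ is symmetric, \eqref{schur} is bounded.
\end{proof}

\subsubsection{Uniqueness}
By \cite[Lemma 3.2 and Section 3.2.2]{KSY}, the flux $\pd_\nu u_j$ is analytic in $t>0$, and its Laplace transform is $k!\,p^{-k-1}\Lambda_j(\log p)g$ for $p>0$. The hypothesis of (a) thus gives $\Lambda_1(s)g=\Lambda_2(s)g$ for real $s$, and hence as meromorphic functions in $\C$.

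Let $s_0\in\fS$ be a resonance of one of the triples, which is not a hidden resonance of either. By Lemma \ref{l5}, it is a pole of the common function $\langle\Lambda_j(s)g,g\rangle$. So it is a resonance of both triples. The fraction in \eqref{schur} is the same for both, and therefore $\Lambda_1-\Lambda_2$ has no pole at $s_0$. This leaves at most finitely many poles in $\fS$, and (a) follows from Theorem \ref{t2}.

\subsubsection{Genericity}
For a compact set $K\subset\C$, let $\mathcal U_K$ be the set of triples in $\cE$ with no hidden resonance in $K$. A triple lies in $\mathcal U_K$ if and only if the Fredholm operator
$$
\mathcal B_s:D(A_0)\to L^2(\Omega)\times\C,\qquad\mathcal B_s\phi:=\big((A_q+V_s)\phi,\langle\pd_\nu\phi,g\rangle\big),
$$
is injective for all $s\in K$. Hence $\mathcal U_K$ is open. By Baire's theorem, it suffices to prove that $\mathcal U_K$ is dense in every slice.

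Let $\mathbf c$ stand for the free coefficient. It ranges over a closed convex subset of $L^\infty(\Omega;\R)$ with nonempty interior. Suppose that a nonempty open subset $\mathcal V$ of this interior does not meet $\mathcal U_K$. We shall shrink $\mathcal V$ several times.

First, we may choose an open disc $\mathbb D\supset K$ whose boundary carries no resonance for $\mathbf c\in\mathcal V$. We repeat the construction of Lemma \ref{l4}, with $A_0$ in place of $A_q$ and $q+V_s$ in place of $V_s$. It shows that the resonances near $\overline{\mathbb D}$ are the zeros of a function $J(s,\mathbf c)$ which is jointly analytic. By Rouch\'e's theorem, we may assume that the number of these zeros in $\mathbb D$, counted with multiplicity, is constant.

Next, we pass to a neighbourhood of a point $\mathbf c$ at which the number of distinct zeros is maximal. There the zeros cannot split. By the residue formula, they are $C^1$ functions $s_1(\mathbf c),\dots,s_n(\mathbf c)$.

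Finally, the integers $\dim\ker\mathcal B_{s_l(\mathbf c)}$ are upper semicontinuous in $\mathbf c$. Minimizing them one after the other, we may assume that they are constant in $\mathcal V$. One of them is positive, since $\mathcal V$ does not meet $\mathcal U_K$. The corresponding kernels form a $C^1$ bundle. We thus obtain, locally, $C^1$ functions $s(\mathbf c)$ and $\phi(\mathbf c)\ne0$ with $\mathcal B_{s(\mathbf c)}\phi(\mathbf c)=0$.

Differentiating at a fixed $\mathbf c$, in the direction $b\in L^\infty(\Omega;\R)$, we get
\begin{equation}\label{diff}
(A_q+V_s)\dot\phi=-(\Theta b+\dot s\,\alpha V_s)\phi,\qquad\langle\pd_\nu\dot\phi,g\rangle=0 .
\end{equation}
Here $\Theta$ equals $sV_s$, $e^{s\alpha}$ or $1$, according as $\mathbf c$ is $\alpha$, $\rho$ or $q$. It vanishes nowhere, because $0$ is not a resonance.

Let $\mathcal Z$ be the space of all $\chi\in H^2(\Omega)$ such that $(\cA_q+V_s)\chi=0$ and $\chi_{|\pd\Omega}\in\C g$. We claim that $\dim\mathcal Z\ge2$. This is clear unless $\ker(A_q+V_s)=\C\phi$. In that case, \eqref{green} and the Fredholm alternative show that $(A_q+V_s)z=-V_sHg$ has a solution $z$. Then $\phi$ and $Hg+z$ are independent elements of $\mathcal Z$.

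We can therefore choose $\chi\in\mathcal Z\setminus\{0\}$ with $\int_\Omega\alpha V_s\phi\chi=0$. Multiplying \eqref{diff} by $\chi$ and using Green's formula, we obtain
$$
\int_\Omega\Theta\,b\,\phi\,\chi=0,\qquad b\in L^\infty(\Omega;\R).
$$
So $\phi\chi=0$. By elliptic regularity $\phi$ is continuous, and hence $\chi$ vanishes in a nonempty open set. Unique continuation for $-\Delta+q+V_s$ gives $\chi=0$, a contradiction. This proves (b).
\qed

\begin{thebibliography}{99}

\bibitem{BIY} E. Bl{\aa}sten, O. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, Inverse Probl. Imaging 9 (2015), 709--723.

\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{CGS} A. V. Chechkin, R. Gorenflo, I. M. Sokolov, Fractional diffusion in inhomogeneous media, J. Phys. A 38 (2005), L679--L684.

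\bibitem{Fa} H. O. Fattorini, Some remarks on complete controllability, SIAM J. Control 4 (1966), 686--694.

\bibitem{FY} K. Fujishiro, M. Yamamoto, Approximate controllability for fractional diffusion equations by interior control, Appl. Anal. 93 (2014), 1793--1810.

\bibitem{FI} A. V. Fursikov, O. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{HJK1} J. Hong, B. Jin, Y. Kian, Identification of a spatially-dependent variable order in one-dimensional subdiffusion, SIAM J. Math. Anal. 57 (2025).

\bibitem{HJK2} J. Hong, B. Jin, Y. Kian, Unique and stable recovery of space-variable order in multidimensional subdiffusion, arXiv:2507.06524.

\bibitem{HJK3} J. Hong, B. Jin, Y. Kian, Unique determination of variable order in subdiffusion from a single measurement, arXiv:2602.23037.

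\bibitem{IK} M. Ikehata, Y. Kian, The enclosure method for the detection of variable order in fractional diffusion equations, arXiv:2202.02726.

\bibitem{Is} H. Isozaki, Some remarks on the multi-dimensional Borg--Levinson theorem, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem{JLLY} D. Jiang, Z. Li, Y. Liu, M. Yamamoto, Weak unique continuation property and a related inverse source problem for time-fractional diffusion-advection equations, Inverse Problems 33 (2017), 055013.

\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu, M. Yamamoto, Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement, arXiv:1907.02430.

\bibitem{KLY} Y. Kian, Y. Liu, M. Yamamoto, Uniqueness of inverse source problems for general evolution equations, arXiv:2105.11987.

\bibitem{KST} Y. Kian, \'E. Soccorsi, F. Triki, Logarithmic stable recovery of the source and the initial state of time fractional diffusion equations, arXiv:2112.10835.

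\bibitem{KSY} Y. Kian, \'E. Soccorsi, M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, Ann. Henri Poincar\'e 19 (2018), 3855--3881; arXiv:1701.04046.

\bibitem{LSZ} Z. Li, C. Sun, X. Zheng, Analysis and approximation for inverse potential problem of space-dependent variable-exponent sub-diffusion in heterogeneous medium, arXiv:2610.24531.

\bibitem{NSU} A. Nachman, J. Sylvester, G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys. 115 (1988), 595--605.

\bibitem{Pi} A. Pierce, Unique identification of eigenvalues and coefficients in a parabolic problem, SIAM J. Control Optim. 17 (1979), 494--499.

\bibitem{SY} K. Sakamoto, M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, J. Math. Anal. Appl. 382 (2011), 426--447.

\bibitem{SU} J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

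\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976), 1059--1078.

\end{thebibliography}

\end{document}
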